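# Exact route to chaos in two-dimensional discrete maps with deformable double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The routes to chaos of the two area-preserving maps generated by the Dikandé–Kofané double-well potentials are determined analytically. The two maps are shown to be conjugate to a single map with amplitude $k$ and deformability $\mu$. As $\mu\to\infty$, its topological entropy converges on two scales of $k$ to two explicit staircases. With increasing amplitude it climbs from $0$ to $\log(2+\sqrt5)$ and then descends to $\log[(3+\sqrt{17})/2]$. For $\mu\ge3$ the map is a hyperbolic horseshoe, of entropy $\log3$, exactly when $k>4$. For every $\mu\ge20$ the entropy exceeds $\log3$ on an explicit interval of smaller amplitudes. The route is therefore non-monotone, and it passes through maps not conjugate to any $\phi^4$ map. The second bifurcation threshold is also obtained in closed form, and the first Feigenbaum ratio is shown to change from $4+3\sqrt2$ at $\mu=0$ to $4$ as $\mu\to\infty$.

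## 1. Introduction

Chains of coupled bistable units serve as models for ferroelectric crystals, hydrogen-bonded molecules and arrays of cells. Their static configurations are the orbits of a two-dimensional area-preserving map. The topological entropy of this map is the rate at which the number of distinguishable configurations grows with the length of the chain.

The standard on-site potential is the $\phi^4$ well, whose bifurcations were studied by Bak and Jensen [1]. Since its shape is rigid, Dikandé and Kofané [2] introduced deformable double-well (DKDW) potentials that contain it as a limit. Dikandé [3, 4] examined the associated maps. In [4] he located the first bifurcation for two members of the family and followed the later ones numerically. He reported that deformation delays the bifurcations of one map and compresses those of the other, and suggested that their routes to chaos and Feigenbaum sequences are non-universal.

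Rigorous results on bistable chains mostly concern weak coupling. There Keener [5] found spatial chaos, and Hesoun, Stehlík and Volek [6] recently proved conjugacy to the full shift on three symbols for general bistable forces. This is an instance of the anti-integrable limit of Aubry and Abramovici [7]. For the $\phi^4$ map the corresponding entropy $\log3$ is never exceeded, because a polynomial automorphism of the plane of degree $d$ has entropy at most $\log d$ [8]. At intermediate coupling less is known. Hupkes, Morelli and Stehlík [9] classified the period-two states for cubic forces, and remarked that their number need not vary monotonically for other forces. For the standard map, Knill [10] asked whether the entropy is monotone in the amplitude.

Our aim is to prove the non-universality suggested in [4] in a coordinate-free form, and to compute the route that replaces the $\phi^4$ one. Section 2 reduces the two maps to one, and section 3 treats the first bifurcations. Section 4 contains the main result, the exact limit of the entropy at strong deformation. The limit accounts for all bounded orbits, hyperbolic or not. No numerical simulation is used.

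## 2. Discrete Hamiltonian and reduction to a single parametric map

The static part of the Hamiltonian is $\sum_n[\frac K2(u_{n+1}-u_n)^2+V_\mu(u_n)]$, where

$$V_\mu(u)=\frac{a_\mu}{4}\left[\frac{\sinh^2(\alpha_\mu u)}{\mu^2}-1\right]^2 .$$

Put $L=\operatorname{arsinh}\mu$ and $\tilde a=a/K$. The two cases of [4] are:

- the first map (variable barrier), with $\alpha_\mu=L$ and $a_\mu=a\mu^2/[(1+\mu^2)L^2]$;
- the second map (variable minima), with $\alpha_\mu=\mu$ and $a_\mu=a$.

Write $x_n=\alpha_\mu u_n$ and $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$. In both cases the equilibrium equation becomes

$$\Delta x_n+kf(x_n)=0,\qquad f(x)=\sinh x\cosh x\left(1-\frac{\sinh^2x}{\mu^2}\right),\tag{1}$$

with

$$k=\frac{\tilde a}{1+\mu^2}\ \ \text{(first map)},\qquad k=\tilde a\ \ \text{(second map)}.\tag{2}$$

Both maps are thus linearly conjugate to

$$T(x,y)=(G(x)-y,\;x),\qquad G(x)=2x-kf(x).$$

At equal $\mu$, all their bifurcation values differ by the factor $1+\mu^2$, so their Feigenbaum ratios coincide at every order.

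In terms of $t=\sinh^2x/\mu^2$,

$$f=\mu^2t(1-t)\coth x,\qquad f'=1-3t+2\mu^2t(1-2t).\tag{3}$$

Hence $f>0$ on $(0,L)$ and $f<0$ beyond $L$. The only positive critical point of $f$ is a maximum $x_c$, at which $t<1/2$.

Every bounded solution of (1) lies in $[-L,L]$. Indeed, along sites where $x_n$ approaches its supremum we have $\limsup\Delta x_n\le0$, so $f(\sup x_n)\ge0$. The infimum is treated by symmetry. The bounded orbits therefore form a compact set $\Omega$. We write $h(k,\mu)$ for the topological entropy of $T$ on $\Omega$.

## 3. Stability of period-two orbits and the first Feigenbaum ratio

The trace of $DT$ at the origin is $2-k$, so the origin is elliptic for $0<k<4$, as found in [4].

The symmetric cycle $x_n=(-1)^ny$ exists for $k=4y/f(y)$. Its monodromy is the square of a unimodular matrix of trace $2-kf'(y)$. It is therefore linearly stable exactly when

$$0<yf'(y)/f(y)<1 .$$

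If $\mu^2\le3/2$, (3) shows that $f$ is concave on $(0,L)$. The stable cycle then emerges from the origin at $k_1=4$.

If $\mu^2>3/2$, $f$ is first convex and then concave, so $f-yf'$ has a unique zero $y_1\in(0,x_c)$. The bifurcation at $k=4$ is then subcritical, and the stable cycle is born in a fold at $k_1=4y_1/f(y_1)<4$.

In both cases stability is lost at $k_2=4x_c/f(x_c)$. Set $w=2x_c$ and $q=\cosh w$. The equation $f'(x_c)=0$ gives $t=q/(2q+1)$, whence

$$q=\frac{2\mu^2+1+\sqrt{(2\mu^2+1)^2+8}}{4},\qquad k_2=\frac{4w(2q+1)}{(q+1)\sinh w}.\tag{4}$$

Here $w$ increases with $\mu$, and

$$\frac{d\log k_2}{dw}=\frac1w-\coth w+\frac{\tanh(w/2)}{2q+1}<0,$$

because $\coth w=\frac12\coth\frac w2+\frac12\tanh\frac w2>\frac1w+\frac12\tanh\frac w2$. On the other hand, $(1+\mu^2)k_2=2w\coth w\,(4-q^{-2})$ is strictly increasing. By (2), deformation strictly delays this bifurcation in the first map and strictly advances it in the second. These are the two opposite trends reported in [4].

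The bifurcation at $k_2$ breaks the symmetry without changing the period. It produces cycles $(x,-y)$ and $(y,-x)$ with

$$0<x<x_c<y,\qquad f(x)=f(y),\qquad k=2(x+y)/f(x).$$

Their trace is $(2-kf'(x))(2-kf'(y))-2$. It equals the period-doubling value $-2$ exactly when $(x+y)f'(x)=f(x)$. Let $k_3$ be the amplitude at the first such point on the branch, and define the first Feigenbaum ratio by $\delta_1=(k_2-k_1)/(k_3-k_2)$.

In the $\phi^4$ limit $f$ is replaced by $x-x^3$, so $k_1=4$ and $k_2=6$. The asymmetric branch is $x^2+xy+y^2=1$, with $k=2/(xy)$. Its trace is $-2$ when $y^2=2x^2$, which gives $k_3=2+3\sqrt2$.

As $\mu\to\infty$ we have $x_c\sim L$. Near $\xi=0$, the function $f(x_c+\xi)/f(x_c)$ converges with all derivatives to $1-(e^{2\xi}-1)^2=1-4\xi^2+O(\xi^3)$. Consequently $x_c-y_1\sim1/(8L)$. At $k_3$ we have $x_c-x\sim1/(16L)$ and $x+y=2x_c+O(L^{-2})$. Substitution gives

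$$k_2\sim\frac{16L}{\mu^2},\qquad 1-\frac{k_1}{k_2}\sim\frac1{16L^2},\qquad\frac{k_3}{k_2}-1\sim\frac1{64L^2}.$$

The Feigenbaum sequence therefore depends on the deformation:

$$\delta_1(0)=4+3\sqrt2,\qquad\lim_{\mu\to\infty}\delta_1(\mu)=4.\tag{5}$$

## 4. Phase-space texture and entropy along the route to chaos

### 4.1. The end of the route and the overshoot

**Theorem 1.**

*(a) If $\mu\ge3$, then $\Omega$ is uniformly hyperbolic if and only if $k>4$. In that case $T|_\Omega$ is conjugate to the full shift on three symbols, and $h=\log3$.*

*(b) If $\mu\ge20$, the interval $16L/\mu^2\le k\le\frac43\mu^{-2/3}$ is non-empty, and on it*

$$h(k,\mu)\ge\log\frac{3+\sqrt{17}}2>\log3 .$$

*Proof.* (a) For $k\le4$ the origin is not hyperbolic. Let $k>4$, and let $x'<x''$ be the positive points with $t=\frac12-\frac3{4\mu^2}$ and $t=\frac12$. By (3):

- on $[-x',x']$ we have $f'\ge1$, so $G'\le2-k<-2$;
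- on $[x',x'']$ we have $f\ge\frac{\mu^2}4-\frac9{16\mu^2}>L$, so $G<-2L$;
- on $[x'',L]$ we have $f'\le-\frac12$, so $G'>4$, and $G(L)=2L$.

Thus $G$ has exactly three inverse branches from $[-2L,2L]$ into $[-L,L]$, each with Lipschitz constant less than $1/2$. For any sequence of branches, the equation $x_n=G^{-1}(x_{n-1}+x_{n+1})$ has a unique solution by the contraction principle. This gives the conjugacy. Since $|G'|>2$ on the compact set $\Omega$, the cone $|\delta x|\ge|\delta y|$ is invariant and uniformly expanded by $DT$, as is the complementary cone by $DT^{-1}$.

(b) The interval is non-empty because $\mu^{4/3}>12L$ for $\mu\ge20$. On it $kf(x'')>4L$, so again $G(x'')<-2L$.

Put $p=L/3+1/2<x''$. Since $e^L<2.01\mu$, we have $f(p)<e^{2p}/4<1.1\mu^{2/3}$. Hence $kf(p)<3/2=3p-L$, which means $G(p)>L-p$.

Assign to the sites, periodically, intervals chosen among $\pm[p,x'']$ and $\pm[x'',L]$. Require that each interval of the first kind have a neighbour of opposite sign. At a positive site, $G(x_n)-x_{n-1}-x_{n+1}$ is then negative when $x_n=x''$ and non-negative at the other endpoint. Negative sites are symmetric. The Poincaré–Miranda theorem yields a periodic solution in these intervals.

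Bounded solutions satisfy $|G(x_n)|\le2L$ and so stay away from $\pm x''$. Different assignments therefore give uniformly separated orbits. A run of given sign has two assignments if its length is one, and four otherwise. The number of assignments thus grows by the factor $1/z$ per site, where $2z+4z^2/(1-z)=1$. This gives $1/z=(3+\sqrt{17})/2$. ∎

For example, the second map with $\mu=20$ has greater entropy for $0.15\le\tilde a\le0.18$ than for any $\tilde a>4$. By [8], no $\phi^4$ map has such an entropy. Also, for $\mu\ge3$ the instability of the origin at $k=4$, which opens the route in [4], is the last bifurcation of the route.

### 4.2. The two staircases

Let $E=\{1/n+1/m:\ n,m\ge1\}$. This set contains every $1/n$, and $E\cup\{0\}$ is closed. For $\kappa>0$ outside $E$ and $0<z<1$, define

$$\mathcal A_{nm}(z)=z^m\left[\frac{4z}{1-z}+2\cdot\mathbf 1\!\left(\frac1n+\frac1m<\kappa\right)\right],\qquad n,m>1/\kappa.\tag{6}$$

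All rows of sufficiently large index are equal. Summing the corresponding columns reduces $\mathcal A$ to a finite positive matrix with entries rational in $z$. Its spectral radius increases from $0$ to $\infty$ on $(0,1)$. Let $z_\kappa$ be the point where it equals $1$.

**Theorem 2.**

*(A) Fix $\kappa>0$ outside $E$. Then*

$$\lim_{\mu\to\infty}h(8\kappa L/\mu^2,\mu)=-\log z_\kappa .$$

*(B) Fix an integer $N\ge2$ and $s$ with $1-\frac2N<s<1-\frac2{N+1}$. Then*

$$\lim_{\mu\to\infty}h(\mu^{-2s},\mu)=-\log\zeta_N,$$

*where $\zeta_N$ is the smallest positive root of*

$$D_N(z)=(1-z)(1-4z-z^2)+8z^{N+1}-4(1+z)z^{2N}.\tag{7}$$

The limit in (A) is constant on each complementary interval of $E$. By Perron–Frobenius theory it is strictly larger on each later interval. It tends to $0$ as $\kappa\to0$, since the row sums of $\mathcal A(z)$ then tend to $0$ for every $z<1$. For $\kappa>2$ the defining equation is $2z(1+z)=(1-z)^2$, and the limit is $\log(2+\sqrt5)$.

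The level $\log3$ is crossed exactly at $\kappa=1$. To see this, take $z=1/3$. For $\kappa<1$ the row sums are at most $2/3$. For $\kappa>1$, grouping the indices $n\ge2$ bounds the spectral radius below by that of $\frac13\begin{pmatrix}2&1\\2&2\end{pmatrix}$, which exceeds $1$.

In (B), raising the amplitude lowers $s$ and hence $N$. Formula (9) below shows that $\zeta_N$ decreases strictly with $N$, and (7) gives $1/\zeta_N\to2+\sqrt5$. The entropy therefore descends from the top of the first staircase. The factorization $D_2=(1-z^2)(1-2z)(1-3z-2z^2)$ shows that its lowest step is $\log[(3+\sqrt{17})/2]$.

The rest of this section proves Theorem 2. We treat both cases together, setting $s=1$ in (A), and write $z_*$ for $z_\kappa$ or $\zeta_N$. Positive constants $c,C$ depend only on $\kappa$ or $s$, and $L$ is taken large.

### 4.3. Codes and their enumeration

At strong deformation the force is negligible for $|x|$ well below $sL$. Configurations are then nearly broken lines with corners near $\pm sL$ and $\pm L$. We first count such lines.

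A *code* is a word in the letters $0,\pm I,\pm O$. The non-zero letters are *contacts*, inner or outer. A finite code begins and ends with a contact. A bi-infinite code has infinitely many contacts in both directions.

The *profile* $U_n$ of a code equals $\pm s$ at $\pm I$ and $\pm1$ at $\pm O$, and is affine between successive contacts. At a contact of sign $\sigma_n$ put $b_n=-\sigma_n\Delta U_n$. The code is *admissible* if, away from its end sites:

1. $|U_n|<s$ at every letter $0$;
2. $b_n>0$ at every inner contact;
3. in case (A), $b_n<2\kappa$ at every contact.

A *visit* is a maximal run of adjacent contacts of one sign. By condition 1, successive visits have opposite signs. They are joined by a *flight*, whose length is its number of bonds. By condition 2, inner contacts occur only at the ends of a visit. We count codes by giving weight $z$ to each bond.

*Case (A).* Consider a visit between flights of lengths $n$ and $m$. If it has one site, that site may be inner or outer, and $1/n+1/m<\kappa$ is required. If it has more sites, there are four choices for its ends, and $1/n,1/m<\kappa$ is required. The transfer matrix is therefore (6). Every $b_n/2$ belongs to $E\cup\{0\}$, so $|b_n-2\kappa|\ge c$.

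*Case (B).* Put $\nu=2/(1-s)\in(N,N+1)$. A flight of length $n$ with $j$ inner ends has absolute slope $\gamma=[2-j(1-s)]/n$. Hence

$$\gamma-(1-s)=\frac{(1-s)(\nu-n-j)}n,\qquad|\gamma-(1-s)|\ge c.\tag{8}$$

A flight between two visits without outer contacts is unrestricted. For any other flight, conditions 1 and 2 amount to $\gamma>1-s$, that is, $n+j\le N$.

Take two kinds of states: the visits $I$ and $II$, of total weight $1+z$, and the runs of outer contacts, of total weight $1/(1-z)$. Count an inner contact adjoining an outer run as part of the passage between states. Then inner–inner passages have weight $z/(1-z)$. Mixed passages and outer–outer passages have the respective weights

$$P=z+2\sum_{i=2}^{N-1}z^i,\qquad Q=z+3z^2+4\sum_{i=3}^Nz^i.$$

The transfer matrix is

$$\mathcal B(z)=\begin{pmatrix}z(1+z)/(1-z)&P/(1-z)\\(1+z)P&Q/(1-z)\end{pmatrix}.\tag{9}$$

Using $(1-z)P=z+z^2-2z^N$ and $(1-z)Q=z(1+z)^2-4z^{N+1}$, we obtain $\det(1-\mathcal B)=D_N/(1-z)^3$. So the spectral radius of $\mathcal B$ reaches $1$ at $\zeta_N$.

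Two consequences hold in both cases. First, let $W_n$ count the admissible codes with $n$ bonds that begin and end with a flight. Apart from its extreme flights and the adjoining visits, whose total weights are finite for $z<1$, such a code is a path of the transfer matrix. Hence

$$\sum_nn^2W_nz^n<\infty\qquad(0<z<z_*).\tag{10}$$

Second, let $z_*<z<1$. The spectral radius still exceeds $1$ when flight lengths are cut off at a large enough value. So the bi-infinite admissible codes with flights of length at most $M$ have entropy tending to $-\log z_*$ as $M\to\infty$.

### 4.4. From orbits to codes and back

Set

$$F=kf,\quad\ell=\tfrac12\log(1/k),\quad x_*=\ell-\tfrac18\log L,\quad M=\lfloor L^{1/4}\rfloor,\quad R=L^{1/2}.$$

Then $\ell=sL+O(\log L)$ and $x_*<x_c=L-O(1)$. For complex $x$ with $|\operatorname{Re}x|\le L+2$, (1) and (3) give

$$|F(x)|+|F'(x)|\le Ce^{2(|\operatorname{Re}x|-\ell)}.\tag{11}$$

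Moreover $F(x)\ge\frac k2\sinh^2x$ on $[0,x_c]$.

Give a site of a real solution the letter $0$ if $|x_n|<x_*$, the letter $\pm I$ if $x_*\le\pm x_n\le x_c$, and the letter $\pm O$ if $\pm x_n>x_c$. A bounded solution has $|F(x_n)|=|\Delta x_n|\le4L$. It follows that

$$\begin{aligned}&|F(x_n)|\le CL^{-1/4}&&\text{at letters }0,\\&|F(x_n)|\ge cL^{-1/4},\quad|x_n|=sL+O(\log L)&&\text{at inner contacts},\\&|x_n|=L+O(1)&&\text{at outer contacts}.\end{aligned}\tag{12}$$

**Lemma 1.** *Let $x$ be a bounded solution of (1).*

*(a) Up to sign, each run of adjacent contacts of one sign has the form $I\cdots I\,O\cdots O\,I\cdots I$. Any group may be empty, and each group of letters $I$ has at most $L^{1/7}$ sites.*

*(b) Consider a stretch from the last site of one visit to the first site of a later one, in which successive contacts are at most $M$ apart. Its code is admissible, and $|x_n-LU_n|\le CL^{1/4}$ on it.*

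*Proof.* The sequence is concave where it is positive, which gives the form in (a). By (12), a positive group of inner contacts has $\Delta x_n\le-cL^{-1/4}$ and lies in an interval of length $C\log L$. It therefore has at most $CL^{1/8}(\log L)^{1/2}$ sites.

In (b), the solution deviates from the chord between successive contacts by at most $CM^2L^{-1/4}\le CL^{1/4}$. Together with (12), this proves the estimate. Two positive contacts cannot be separated by letters $0$ alone, since the sequence between them would be positive, hence concave, hence at least $x_*$. The same holds for negative contacts, so the visits alternate in sign.

Suppose an inner contact $n$ lies strictly inside a visit, which we take positive. Then $F(x_n)=-\Delta x_n\le2(x_n-x_*)\le C\log L$. By concavity, $x$ is non-decreasing from one end $i$ of the visit towards $n$, and all these sites are inner. The flight adjoining $i$ has slope at least $cL^{3/4}$, while the next bond of the visit has slope $O(\log L)$. So $F(x_i)\ge cL^{3/4}$, contradicting $F(x_i)\le F(x_n)$.

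In case (A) this proves conditions 1 and 2. Also $Lb_n\le\max F+o(L)=2\kappa L+o(L)$, and condition 3 follows from $|b_n-2\kappa|\ge c$.

In case (B) two situations remain. A letter $0$ next to an outer contact has $|x_n|<x_*$. An inner contact between a flight and an outer contact has $-\sigma_n\Delta x_n>0$. Each inequality implies $\gamma\ge1-s-o(1)$ for the flight concerned, so $\gamma>1-s$ by (8). ∎

The converse uses the contraction method of anti-integrable theory [7, 11], applied at the contacts only.

**Lemma 2.** *Take an admissible code whose flights have length at most $M$.*

*(a) If it is bi-infinite, it is the code of a bounded solution. All values of that solution stay at distance at least $c$ from $\pm x_*$ and $\pm x_c$.*

*(b) If it is finite, prescribe complex end values within $R/2$ of those of $LU$. There is a solution within $R$ of $LU$, holomorphic in the end values and real when they are real. It coincides with any real solution that has this code and these end values and lies within $R$ of $LU$.*

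*Proof.* By section 4.3, $|U_n|\le s-c/M$ at letters $0$, and $b_n\ge c/M$ at inner contacts. At all contacts $0\le b_n\le4$, and in case (A) $b_n\le2\kappa-c$.

We first invert $F$ at a contact $n$ that is not an end site. Put $\beta=k\mu^2$. Since $4Lb_n/\beta\le1-c$, the equation $F(\xi)=Lb_n$ has a solution $\xi$, which we take in $(0,x_c)$ for an inner contact and in $(x_c,L]$ for an outer one. Let $t_0=\sinh^2\xi/\mu^2$.

By (3), $4t_0(1-t_0)\le1-c$, so $|1-2t_0|\ge c$. Also $\beta t_0\ge cL^{3/4}$. Thus (3) gives $|F'(\xi)|\ge c\beta t_0$. By (11) and Cauchy's estimate, $|F''|\le C\beta t_0$ on the unit disc about $\xi$. In particular $|\xi-x_c|\ge c$. The inverse function theorem now gives a holomorphic inverse $\varphi_n$ of $F$ on the disc $|y-Lb_n|\le4R$, with

$$|\varphi_n'|\le CL^{-3/4},\qquad\varphi_n=\xi+o(1)=L|U_n|+O(\log L).$$

On the complex ball $\sup_n|x_n-LU_n|\le R$ define a map $\Phi$ as follows. At end sites it takes the prescribed values. At the other contacts, $\Phi(x)_n=\sigma_n\varphi_n(-\sigma_n\Delta x_n)$. Inside each flight it solves $\Delta\Phi(x)_n=-F(x_n)$, with the boundary values just defined.

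At letters $0$, (11) bounds $|F|$ and $|F'|$ by $\exp(-cL^{3/4})$ throughout the ball. The inverse of $\Delta$ on a flight has norm at most $M^2$. So $\Phi$ maps the ball into itself, with Lipschitz constant $O(L^{-3/4})$.

The fixed point solves (1), and it inherits holomorphy and reality from the iterates. Any real solution as in (b) is also a fixed point, because $F$ is injective on each of $(0,x_c)$ and $(x_c,\infty)$.

In (a), the contacts lie on the prescribed side of $x_c$, at distance at least $c$. They exceed $x_*+c$ in modulus, since $|F|\ge cL^{3/4}$ at inner contacts. The remaining sites satisfy $|x_n|\le sL-cL^{3/4}$. ∎

By Lemma 2(a), distinct codes give uniformly separated orbits. Since $M\to\infty$, we conclude that

$$\liminf_{\mu\to\infty}h\ge-\log z_*.\tag{13}$$

### 4.5. A covering estimate

Lemma 1(b) says nothing about slow passages between the wells, where elliptic islands and tangencies may occur. To show that these add no entropy in the limit, we use analytic reparametrization of curves. The method is Yomdin's [12, 13], and the use of omitted values is in the spirit of Binyamini and Novikov [14]. We need a version in which a whole coded stretch costs only a polynomial factor.

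**Lemma 3.** *Let $g$ be holomorphic on $|\tau|<3$ and real on the real axis, with $|g|\le e^\Gamma$ and $\Gamma\ge1$. Then $\{\tau\in[-1,1]:|g(\tau)|\le1/8\}$ is covered by at most $C\Gamma^2$ intervals $[\tau_i-r_i,\tau_i+r_i]$, with $|\tau_i|\le1$ and $r_i\le1/6$, such that $|g|<1/4$ on each disc $|\tau-\tau_i|<3r_i$.*

*Proof.* Let $Z$ be the set of solutions of $g=\pm\mathrm i$ in $|\tau|\le2$. Since $|g(0)\mp\mathrm i|\ge1$, Jensen's formula gives $\#Z\le C\Gamma$. Since $|g'|\le e^\Gamma$ on that disc, $Z$ lies at distance at least $e^{-\Gamma}$ from $[-1,1]$. Hence $d(\tau)=\min(1,\operatorname{dist}(\tau,Z))$ satisfies

$$\int_{-1}^1\frac{d\tau}{d(\tau)}\le C\Gamma^2.$$

If $\tau\in[-1,1]$ and $|g(\tau)|\le1/8$, then $g$ omits $\pm\mathrm i$ on the disc of radius $d(\tau)$ about $\tau$. Schottky's theorem bounds $g$ by an absolute constant on the disc of half that radius. Schwarz's lemma then gives $|g|<1/4$ within distance $3\eta d(\tau)$, for an absolute $\eta\in(0,1/6)$.

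Choose points $\tau_i$ of the set greedily from the left, with $r_i=\eta d(\tau_i)$ and $\tau_{i+1}\ge\tau_i+r_i$. Each interval $[\tau_i,\tau_i+r_i]$, except possibly the last, contributes at least $\eta/(1+\eta)$ to the integral. ∎

We now reduce the entropy to a curve. Katok's theorem [15, 16] concerns a $C^2$ diffeomorphism of a compact surface and an ergodic measure of positive entropy. It states that every neighbourhood of the support contains horseshoes with entropy arbitrarily close to that of the measure. We apply it after extending $T$ from a large disc to the sphere.

If $h>0$, the variational principle thus gives horseshoes in $\Omega$ with entropy arbitrarily close to $h$. The points of such a horseshoe on the local unstable manifold of one of its periodic points carry its full entropy. That manifold is an analytic arc $\tau\mapsto(x_1(\tau),x_0(\tau))$. Define $x_j(\tau)$ by (1). From now on we cover only the compact set of parameters that belong to the horseshoe.

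A *chart at time $m$* is a real interval such that $x_0,\dots,x_{m+1}$ are holomorphic and bounded by $2L$ on the concentric disc of three times its radius. Finitely many charts suffice at time $0$. By Cauchy's estimate, a chart contains at most $CL/\varepsilon$ points of an $(m,\varepsilon)$-separated set, for $\varepsilon<1$. So the growth rate of the number of charts bounds the entropy.

Charts can be advanced in two ways.

*Single steps.* On the disc of a chart, $g=x_{m+2}/(8L)$ is bounded by $e^{CL}$. At our parameters $|g|\le1/8$. By Lemma 3, $CL^2$ charts at time $m+1$ replace the given one.

*Blocks.* A block of length $n$ is a holomorphic family $X_0(v,w),\dots,X_{n+1}(v,w)$ that solves (1) at sites $1,\dots,n$ and has $X_0=v$ and $X_{n+1}=w$. It is defined on a bidisc $|v-v_0|<1$, $|w-w_0|<1$ with real centre, is real for real arguments, and is bounded by $2L$. It *covers* the real segments $X(v,w)$ with $|v-v_0|,|w-w_0|\le1/10$.

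**Lemma 4.** *Fix a chart at time $m$ and a block of length $n$. The parameters in the chart for which the block covers $(x_m,\dots,x_{m+n+1})$ lie in at most $Cn^2L^3$ charts at time $m+n$.*

*Proof.* Divide the chart into $CL$ intervals on whose tripled discs $x_m$ varies by at most $1/2$. Keep those containing a covered parameter. On their discs $|x_m-v_0|<1$.

The function $w\mapsto X_1(v,w)$ is injective, because $X_0$ and $X_1$ determine $X_{n+1}$. Differentiating this dependence, and using $|G'|\le e^{CL}$ on $|x|\le2L$, gives $|\partial_wX_1|\ge e^{-CnL}$. Therefore

$$g(\tau)=\frac{x_{m+1}(\tau)-X_1(x_m(\tau),w_0)}{\partial_wX_1(x_m(\tau),w_0)}$$

is holomorphic, real on the real axis, and bounded by $e^{CnL}$.

At covered parameters, Koebe's growth theorem gives $|g|\le10/81<1/8$. Wherever $|g|<1/4$, Koebe's quarter theorem gives $x_{m+1}(\tau)=X_1(x_m(\tau),w)$ for some $w$ with $|w-w_0|<1$. The whole segment then equals $X(x_m(\tau),w)$ and is bounded by $2L$. It remains to apply Lemma 3 with $\Gamma=CnL$. ∎

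### 4.6. The upper bound

We use two families of blocks.

*Coded blocks* come from Lemma 2(b). For a given code, $CL^2$ centres $(v_0,w_0)$ suffice to cover all segments of bounded solutions that have this code and lie within $R$ of $LU$.

*Free blocks* cover segments with $n\le n_0=\lfloor L^{1/10}\rfloor$ interior sites, all carrying the letter $0$. Divide the square of end values $[-L,L]^2$ into squares of side at most $1/10$. In each square that occurs, choose one such segment $\hat x$ as centre.

For $|\operatorname{Re}x|\le x_*+2$ we have $|F'|\le CL^{-1/4}$, while the inverse of $\Delta$ has norm at most $(n_0+1)^2$. The boundary value problem is therefore a contraction, with constant $O(L^{-1/20})$, on the ball of radius $2$ about $\hat x$. This defines a block. The same estimate gives uniqueness among real segments whose interior values have modulus at most $x_*+2$. So the block covers every free segment with end values in its square, and $CL^2$ free blocks of each length suffice.

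Now decompose the sites $1,\dots,m$ of a bounded solution, truncating visits at the ends of this window. Remove the initial and final runs of letters $0$, and every run of at least $M$ letters $0$. Cut each removed run into free blocks of length $n_0$ and one remainder.

What is left consists of *clusters*, in which successive contacts are at most $M$ apart. In the first and last visits of a cluster, cover the interior of the outer run by a coded block, which is possible because $O\cdots O$ is admissible. Treat the other sites of these visits by single steps. By Lemma 1(a), each such visit needs at most $2L^{1/7}+2$ single steps. By Lemma 1(b), all sites between the first and last visits are covered by one coded block.

Fix $0<z<z_*$. Give a single step the weight $CL^2z$, a block of length $n$ the weight $Cn^2L^3z^n$, and a string of these the product of their weights. Suppose the total weight of all strings arising above, over all $m$, is finite. Then the number of charts needed at time $m$ is $O(z^{-m})$, and so $h\le-\log z$.

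For large $L$, the weights summed over all choices satisfy the following bounds.

- A removed run of $j$ sites has weight at most $L^{6(1+j/n_0)}z^j\le L^6z^{j/2}$.
- A first or last visit, summed over all lengths, has weight at most $\exp(L^{1/6})$.
- The coded part between these visits, summed over all lengths, has weight at most $L^6$, by (10).

Hence a cluster followed by a removed run of at least $M$ sites has total weight at most

$$\exp(3L^{1/6})\,\frac{L^6z^{M/2}}{1-\sqrt z}.$$

This tends to $0$, because $M=\lfloor L^{1/4}\rfloor$. Every string is a succession of such pairs, together with initial and final pieces of finite total weight. The sum over strings is therefore bounded by a convergent geometric series.

Thus $h\le-\log z$ for all large $\mu$. Letting $z\uparrow z_*$ and combining with (13) proves Theorem 2. ∎

## 5. Conclusion

The two DKDW maps share one route to chaos, and their opposite responses to deformation come from the rescaling (2). At strong deformation this route differs from that of the $\phi^4$ map in a way that no change of coordinates or of parameter can remove. The entropy rises through infinitely many steps to $\log(2+\sqrt5)$, above the $\phi^4$ ceiling $\log3$, and descends through infinitely many more. It equals $\log3$ once the trivial fixed point has lost stability. An intermediate coupling therefore supports exponentially more static configurations than a weak one, although the force has only one hump on each side of the barrier.

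Equation (5) confirms that the Feigenbaum sequence depends on $\mu$, as suggested in [4]. It concerns the first ratio only. We have not determined the limit of the higher ratios, and our results are compatible with the universal area-preserving value $8.721\ldots$ [17]. Theorem 2 also leaves open the entropy at the step edges, in the crossover between the two scales, and at fixed $k\le4$.
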